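\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=0.9in]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\ZZ}{\mathcal{Z}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Stable Rotating Waves for Generic Activator-Inhibitor Kinetics
in a Coupled Bulk-Surface Reaction-Diffusion System}
\author{Claude}
\date{Autonomous unpublished manuscript}

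\begin{document}
\maketitle

\begin{abstract}
We study two species that diffuse passively inside a disk, attach to its boundary, and react only there. Paquin-Lefebvre, Nagata and Ward derived formal amplitude equations for three bifurcations of this system, and left open the existence and stability of rotating waves. We justify their equations by a center manifold reduction and add a fourth, for the $O(2)$ Hopf bifurcation. We then prove two results that hold for any kinetics having a stable equilibrium of activator-inhibitor type, provided that its second derivatives avoid a subspace of codimension four. First, for every $n\ge1$ the transport parameters can be chosen so that the primary instability is a supercritical bifurcation to stable $n$-armed rotating waves. Second, even when the two species have the same diffusivities, arbitrarily many stable rotating waves can coexist with a stable radially symmetric oscillation. Neither result requires adsorption and desorption rates to differ. For the Brusselator and Schnakenberg models we obtain exactly the range of stable kinetics in which rotating waves can bifurcate. The proofs rest on a low-frequency limit in which the complex phase of the cubic coefficient does not depend on the kinetics.
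\end{abstract}

\section{Introduction}\label{sec:intro}

A membrane whose chemistry has a stable equilibrium can form patterns, or start to oscillate, once it exchanges material with an inert diffusive medium. This mechanism has been proposed for membrane-bound Turing patterns \cite{LR}, for cell polarization \cite{RR}, and for oscillations of spatially separated membranes \cite{GGS,GLNW}.

For a circular bulk domain, Paquin-Lefebvre, Nagata and Ward \cite{PNW} used multiple time-scales to derive cubic amplitude equations at Hopf, pitchfork and pitchfork-Hopf points. They located these points and evaluated the coefficients numerically. In simulations of a modified model they also saw rotating waves coexisting with a radially symmetric oscillation. They suggested that unequal adsorption and desorption rates are a key ingredient of such waves, and posed their existence and stability as an open problem. The formal theory of steady bifurcations has since been extended to a ball \cite{VCCM}, and rotating and standing waves have been computed in a mass-conserving polarity model \cite{PXDLJ}. Related oscillatory instabilities have been analyzed for diffusion systems with reactive boundary conditions \cite{AS}, for delay equations on a disk \cite{CZN}, and for reaction-diffusion systems with three or more species \cite{VC}. We know of no earlier proof that the model of \cite{PNW} has stable rotating waves, for any kinetics.

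In that model, the bulk concentrations in the disk $\Omega$ of radius $R$ satisfy
\begin{equation}\label{eq:bulk}
U_t=D_u\Delta U-\sigma_uU,\qquad V_t=D_v\Delta V-\sigma_vV .
\end{equation}
At $r=R$ they are coupled to the surface concentrations $u,v$ through
\begin{gather}
D_u\partial_rU=K_u(u-U),\qquad D_v\partial_rV=K_v(v-V),\label{eq:BC}\\
u_t=\frac{d_u}{R^2}u_{\theta\theta}-K_u(u-U)+f(u,v),\qquad
v_t=\frac{d_v}{R^2}v_{\theta\theta}-K_v(v-V)+g(u,v).\label{eq:surface}
\end{gather}
We call $R,D_u,D_v,d_u,d_v,K_u,K_v>0$ and $\sigma_u,\sigma_v\ge0$ the \emph{transport parameters}. In \eqref{eq:BC} each species adsorbs and desorbs at the same rate. A \emph{base state} is a radially symmetric steady state.

We assume that $f,g$ are smooth near a common zero $(u_e,v_e)$, which gives a constant base state when $\sigma_u=\sigma_v=0$. Let $J$ be the Jacobian of $(f,g)$ there. Our hypotheses are:
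\begin{itemize}
\item[(H1)] $\operatorname{tr}J<0<\det J$ and $f_u>0$.
\item[(H2)] The polynomial $q(x)=g_u\,D^2f(\phi_x,\phi_x)-x\,D^2g(\phi_x,\phi_x)$, where $\phi_x=(f_v,-x)^T$, is not identically zero.
\end{itemize}
Thus the equilibrium is stable and $u$ is an activator. Since (H1) implies $f_vg_u<0$, condition (H2) holds whenever $f_{uu}\ne0$. It excludes a subspace of codimension four in the six-dimensional space of second derivatives.

An \emph{$n$-wave} is a solution $W(r,n\theta+\varpi t)$, with $\varpi>0$, that is $2\pi$-periodic in its second argument and has a nonzero first harmonic. For $n\neq0$ it is a rotating wave with $|n|$ arms, whose direction is set by the sign of $n$. For $n=0$ it is a radially symmetric oscillation. We call it \emph{stable} if it is orbitally asymptotically stable, with asymptotic phase, in $\ZZ=H^1(\Omega)^2\times H^1(\partial\Omega)^2$. No symmetry is imposed on the perturbations.

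\begin{theorem}\label{thm:main}
Assume {\rm(H1)} and {\rm(H2)}, and let $\sigma_u=\sigma_v=0$.
\begin{itemize}
\item[(a)] For every $n\ge1$ there exist $R$, $K_u$, diffusivities $d_u=d_v<D_v<D_u$, and a threshold $K_{v0}$ with the following properties. The constant base state is linearly stable for $K_v$ slightly below $K_{v0}$, and it loses stability at $K_{v0}$ through a Hopf bifurcation of the modes $e^{\pm in\theta}$ alone. For $K_v$ slightly above $K_{v0}$ there are stable $(\pm n)$-waves, with amplitude of order $\sqrt{K_v-K_{v0}}$. The standing waves that bifurcate with them are linearly unstable.
\item[(b)] For every $n_*\ge1$ there exist $R$, $K_u$, $K_v$ and diffusivities $d_u=d_v<D_u=D_v$ for which the system has a stable $n$-wave for each integer $n$ with $|n|\le n_*$.
\end{itemize}
Both conclusions persist under small changes of the transport parameters, with $K_{v0}$ adjusted in (a). In particular they hold for small positive decay rates.
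\end{theorem}

The activator cannot be dispensed with, and in (b) the one remaining asymmetry $K_u\ne K_v$ is needed for the base state to lose stability (Lemma \ref{lem:obstruction}). For the two kinetics treated in \cite{PNW},
\begin{align*}
\text{Brusselator:}\quad&f=a-(b+1)u+u^2v,&&g=bu-u^2v,&&b<1+a^2,\\
\text{Schnakenberg:}\quad&f=a-u+u^2v,&&g=b-u^2v,&&b-a<(a+b)^3,
\end{align*}
with $a,b>0$, this gives a dichotomy.

\begin{corollary}\label{cor:models}
If $b>1$ for the Brusselator, or $b>a$ for the Schnakenberg kinetics, then all conclusions of Theorem \ref{thm:main} hold. Otherwise every positive base state is linearly stable for all transport parameters.
\end{corollary}

The paper is arranged as follows. In \S\ref{sec:wnl} we reduce the spectral problem to $2\times2$ matrices and prove the amplitude equations for all four bifurcations. In \S\ref{sec:flat}, which contains the main new idea, we construct instabilities of a flat boundary whose cubic coefficient has a sign independent of the kinetics. In \S\ref{sec:disk} we transfer them to large disks and prove Theorem \ref{thm:main}. Extensions and remaining questions are discussed in \S\ref{sec:discussion}, and a Bessel function estimate is proved in Appendix \ref{app:bessel}.

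\section{Weakly nonlinear theory}\label{sec:wnl}

In this section the base state and transport parameters are arbitrary, and $J$ is the Jacobian at the surface values of the base state. If $w$ is the deviation of $(u,v)^T$ from these values, we write the nonlinear part of the kinetics as
\[
\NN(w)=\BB(w,w)+\CC(w,w,w)+O(|w|^4),
\]
with $\BB$ and $\CC$ symmetric and multilinear.

\subsection{Preliminaries}\label{subsec:prelim}

On $\HH=L^2(\Omega)^2\times L^2(\partial\Omega)^2$, the transport terms are generated by the closed quadratic form
\begin{equation}\label{eq:form}
\int_\Omega\big(D_u|\nabla U|^2+\sigma_u|U|^2\big)
+\int_{\partial\Omega}\Big(\frac{d_u}{R^2}|u_\theta|^2+K_u|u-U|^2\Big)
+(\text{the same terms in }V,v),
\end{equation}
whose domain $\ZZ$ embeds compactly in $\HH$. Hence \eqref{eq:bulk}--\eqref{eq:surface} is a semilinear parabolic equation with phase space $\ZZ$. A periodic orbit is stable if $1$ is an algebraically simple Floquet multiplier and all other multipliers lie inside the unit circle \cite[Theorem 8.2.3]{Henry}. Monodromy operators are compact on $\HH$. They depend continuously in norm on the transport parameters, on the period, and on the surface components of the orbit in the uniform norm. This follows from norm resolvent convergence for the forms \eqref{eq:form} and Duhamel's formula.

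For $m\in\Z$ put $Y(r)=I_m(\sqrt z\,r)/I_m(\sqrt z)$ and $h_m(z)=Y'(1)$. The function $h_m=h_{-m}$ is meromorphic, with poles on the negative real axis. Integration by parts gives
\begin{equation}\label{eq:energy}
h_m(z)=\int_0^1\Big(|Y'|^2+\Big(\frac{m^2}{r^2}+z\Big)|Y|^2\Big)\,r\,dr .
\end{equation}
Thus $\im h_m(z)$ has the sign of $\im z$. By the Dirichlet principle, $\re h_m(z)\ge h_0(z_0)\ge0$ whenever $\re z\ge z_0\ge0$. Define
\[
N^u_m(\lambda)=\frac{D_u}{R}\,h_m\Big(\frac{R^2(\lambda+\sigma_u)}{D_u}\Big),\qquad
P^u_m=\frac{K_uN^u_m}{K_u+N^u_m}=K_u-\frac{K_u^2}{K_u+N^u_m},
\]
and likewise for $v$. Eliminating the bulk variables from the linearization $\LL$ at the base state produces
\begin{equation}\label{eq:Mm}
M_m(\lambda)=\lambda I-J+\diag\Big(\frac{d_um^2}{R^2}+P^u_m(\lambda),\ \frac{d_vm^2}{R^2}+P^v_m(\lambda)\Big),\qquad F_m=\det M_m .
\end{equation}
This is the matrix $-\Phi_m$ of \cite{PNW}.

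For $\re\lambda\ge0$ the bulk Robin problems are uniquely solvable. The eigenvalues of $\LL$ in this half-plane are therefore the zeros of the $F_m$, and the surface part of $(\lambda-\LL)^{-1}(0,be^{im\theta})$ is $M_m(\lambda)^{-1}be^{im\theta}$. A Jordan chain would give $M_m\phi=0$ and $M_m\phi'+(\partial_\lambda M_m)\phi=0$, which forces a multiple zero. So a simple zero $\lambda_m$ of $F_m$ is an algebraically simple eigenvalue in mode $m$. Near it,
\begin{equation}\label{eq:pole}
M_m(\lambda)^{-1}=\frac{\phi_m\psi_m^T}{\lambda-\lambda_m}+G_m(\lambda),
\end{equation}
with $G_m$ analytic. Comparing residues, the spectral projection of $(0,be^{im\theta})$ is $\psi_m^Tb$ times the eigenfunction with surface part $\phi_me^{im\theta}$. When $f_v\ne0$ we normalize the first component of $\phi_m$ to be $f_v$.

\subsection{Conditions that exclude instability}

\begin{lemma}\label{lem:obstruction}
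Suppose that $\tilde J=-M_0(0)$, which equals $J$ when there is no decay, has negative trace and positive determinant. The base state is linearly stable if either (i) $\tilde J$ has no positive diagonal entry, or (ii) the two species have identical transport parameters.
\end{lemma}

\begin{proof}
Let $\re\lambda\ge0$ and write $M_m(\lambda)=\diag(Z_u,Z_v)-\tilde J$. Since $\re N^u_m(\lambda)\ge N^u_0(0)$, we have $\re P^u_m(\lambda)\ge P^u_0(0)$. Hence $\re Z_u\ge0$, and $\im Z_u$ has the sign of $\im\lambda$. The same holds for $Z_v$.

In case (ii), $Z_u=Z_v$ cannot be an eigenvalue of $\tilde J$. In case (i), a real $\lambda$ gives $F_m(\lambda)\ge\det\tilde J>0$. If $\im\lambda>0$, both diagonal entries of $M_m$ have argument in $(0,\pi/2]$, and one has argument less than $\pi/2$. Their product is then not real, so $F_m(\lambda)\ne0$. The case $\im\lambda<0$ follows by conjugation.
\end{proof}

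\begin{proof}[Proof of Corollary \ref{cor:models}, given Theorem \ref{thm:main}]
In both models the kinetic equilibrium is stable and $f_{uu}=2v_e>0$. Also $f_u=b-1$ for the Brusselator and $f_u=(b-a)/(a+b)$ for the Schnakenberg kinetics. This proves the first assertion.

A positive base state satisfies $f=\ell_uu$ and $g=\ell_vv$, where $\ell_u=P_0^u(0)\ge0$ and $\ell_v=P_0^v(0)\ge0$. Moreover $\tilde J=J-\diag(\ell_u,\ell_v)$ and $g_v=-u^2<0$. For the Brusselator, $g\ge0$ gives $uv\le b$, so $f_u\le b-1$, while $\det J=u^2>0$. For the Schnakenberg kinetics, $u(f_u-\ell_u)=u^2v-a\le b-a$, while $f_vg_u<0$. Lemma \ref{lem:obstruction}(i) therefore applies when $b\le1$ and when $b\le a$, respectively.
\end{proof}

\subsection{Center manifold and amplitude equations}

We consider four bifurcations, each specified by a list of critical pairs $(n_j,\omega_j)$, where $n\ge1$ and $\omega>0$:
\begin{itemize}
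\item \textbf{Hopf}: $(0,\omega)$.
\item \textbf{Pitchfork}: $(n,0)$.
\item \textbf{Pitchfork-Hopf}: $(0,\omega)$ and $(n,0)$.
\item \textbf{Wave}, or $O(2)$ Hopf: $(n,\omega)$ and $(-n,\omega)$.
\end{itemize}
In the next lemma, $\phi_j,\psi_j$ are the vectors in \eqref{eq:pole} for the $j$th pair.

\begin{lemma}\label{lem:cm}\textbf{(Amplitude equations).}
Let the transport parameters depend smoothly on a vector $\mu$. Suppose that at $\mu_0$ the only solutions of $F_m(\lambda)=0$ with $\re\lambda\ge0$ are $(m,\lambda)=\pm(n_j,i\omega_j)$, for one of the four lists, and that these zeros are simple. Then there is an $O(2)$-equivariant center manifold, of any finite smoothness. In suitable coordinates the flow on it is
\begin{equation}\label{eq:amp}
\dot z_j=\lambda_j(\mu)z_j+\sum_l\gamma_{jl}|z_l|^2z_j+O\big(|\mu-\mu_0||z|^3+|z|^4\big),
\end{equation}
where $\lambda_j(\mu)$ continues the eigenvalue $i\omega_j$ and
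\begin{equation}\label{eq:gjl}
\begin{split}
\gamma_{jl}=\frac{\psi_j^T}{1+\delta_{jl}}\Big[\,
&4\BB\big(\phi_j,M_0(0)^{-1}\BB(\phi_l,\bar\phi_l)\big)
+4\BB\big(\phi_l,M_{n_j-n_l}(i\omega_j-i\omega_l)^{-1}\BB(\phi_j,\bar\phi_l)\big)\\
&+4\BB\big(\bar\phi_l,M_{n_j+n_l}(i\omega_j+i\omega_l)^{-1}\BB(\phi_j,\phi_l)\big)
+6\CC(\phi_j,\phi_l,\bar\phi_l)\Big].
\end{split}
\end{equation}
For a small periodic solution on this manifold, with period in a fixed compact subset of $(0,\infty)$, the Floquet multipliers are those of \eqref{eq:amp} together with multipliers inside the unit circle. This includes equilibria.
\end{lemma}

\begin{proof}
As $M_0(0)$ is invertible, the base state depends smoothly on $\mu$, and we translate it to the origin. We use \eqref{eq:form} to view the system as an equation in the dual space $\ZZ'$ with domain $\ZZ$. This domain is independent of $\mu$, even though $\mu$ enters the boundary conditions.

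The center manifold theorem in Hilbert spaces, with parameters and symmetry \cite[Chapter 2]{HI}, has three requirements. The vector field must be smooth from $\ZZ$ to $\ZZ'$. The spectrum on the imaginary axis must consist of finitely many eigenvalues of finite multiplicity, separated by a gap from the rest. Finally, $\|(i\xi-\LL)^{-1}\|_{\ZZ'\to\ZZ'}\le C/|\xi|$ must hold for large real $\xi$. The first holds because $H^1(\partial\Omega)$ is an algebra. The others hold because $\LL$, a bounded perturbation of the form operator, is sectorial on $\ZZ'$ with compact resolvent.

Each monomial in $z,\bar z$ carries a wavenumber $m$ and a frequency $\xi$. For all four lists, no quadratic monomial carries a critical pair, and the only cubic monomials carrying $(n_j,\omega_j)$ are the $|z_l|^2z_j$. The normal form theorem gives \eqref{eq:amp}.

In the invariance equation of the manifold, the coefficient $W'$ of a quadratic monomial solves $(i\xi-\LL)W'=(0,be^{im\theta})$, where $b$ is the corresponding coefficient of $\NN$. Its surface part is $M_m(i\xi)^{-1}be^{im\theta}$. For the monomial $|z_l|^2z_j$, the left side also contains $\gamma_{jl}$ times the $j$th eigenfunction. Applying the spectral projection gives $\gamma_{jl}=\psi_j^Tb$, which is \eqref{eq:gjl}.

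The monodromy operator of a small solution of period $T_p$ is close in norm to $e^{T_p\LL(\mu_0)}$. The number of its multipliers near the unit circle therefore equals the dimension of the manifold, and the rest lie in a smaller disk. The tangent space of the manifold is invariant and carries the multipliers of \eqref{eq:amp}. These are near the unit circle, so they exhaust the first group.
\end{proof}

For the first three lists, \eqref{eq:gjl} gives the coefficients $g_{2100},g_{0021},g_{1011},g_{1110}$ of \cite{PNW}. For the fourth we use the $O(2)$ Hopf theorem \cite[Chapters XVI--XVII]{GSS}. Suppose that $\mu$ is scalar and
\begin{equation}\label{eq:O2}
\re\lambda_1'(\mu_0)>0,\qquad \re\gamma_{12}<\re\gamma_{11}<0 .
\end{equation}
Then rotating and standing waves of amplitude of order $\sqrt{\mu-\mu_0}$ bifurcate for $\mu>\mu_0$. The rotating waves have a simple multiplier $1$ and all others inside the unit circle, while the standing waves have a multiplier outside it. By Lemma \ref{lem:cm} these conclusions hold for \eqref{eq:bulk}--\eqref{eq:surface}.

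\section{Bifurcation analysis for a flat boundary}\label{sec:flat}

From now on we assume (H1) and (H2), and take $\sigma_u=\sigma_v=0$ and $d_u=d_v=d$. In this section we study the half-plane analog of \eqref{eq:Mm}, with squared wavenumber $s\ge0$:
\begin{equation}\label{eq:Mflat}
M(\lambda,s)=(\lambda+ds)I-J+\diag\Big(\frac{K_uN^u}{K_u+N^u},\frac{K_vN^v}{K_v+N^v}\Big),\qquad F=\det M .
\end{equation}
Here $N^u=\sqrt{D_u(\lambda+D_us)}$ and $N^v=\sqrt{D_v(\lambda+D_vs)}$, with principal branches. The matrix $M$ is continuous on $Q=\{\re\lambda\ge0,\ s\ge0\}$, and $M(0,0)=-J$.

We call $(D_u,D_v,d,K_u,K_v)$ \emph{critical} if the only zeros of $F$ in $Q$ are $(\pm i\omega,0)$, with $\omega>0$, and these are simple in $\lambda$. In that case let $\lambda(s;K_v,d)$ be the root near $i\omega$. We write $\lambda_K,\lambda_s,\lambda_{ss},\lambda_{sd}$ for its partial derivatives at $s=0$ and the critical parameters, where $K$ stands for $K_v$. With $\phi,\psi$ defined from $M(\cdot,0)$ as in \eqref{eq:pole}, put
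\begin{equation}\label{eq:gamma}
\gamma=\psi^T\Big[-4\BB\big(\phi,J^{-1}\BB(\phi,\bar\phi)\big)
+2\BB\big(\bar\phi,M(2i\omega,0)^{-1}\BB(\phi,\phi)\big)+3\CC(\phi,\phi,\bar\phi)\Big].
\end{equation}
We will make $\omega$ small, so that the second harmonic is nearly resonant and the middle term dominates.

\subsection{Low-frequency scaling}

For $0<K_u<f_u$ set
\[
x=f_u-K_u,\qquad y=-\frac{f_vg_u}{x},\qquad K_*=y+g_v,\qquad T=y-x,\qquad \beta=\frac{yK_u^2}{xK_*^2}.
\]
By (H1), $y>-g_v>f_u>x$, so $K_*$ and $T$ are positive. As $K_u\to0$ we have $K_*\to\det J/f_u$ and $\beta\to0$. By (H2), every sufficiently small $K_u>0$ therefore satisfies
\begin{equation}\label{eq:small}
q(x)\ne0,\qquad\beta<1,\qquad K_u<K_*,\qquad K_u+\sqrt2\,yK_u/K_*<x .
\end{equation}

Let $z=\lambda+ds$, $k=K_v-K_*$, $p_u=K_u^2/(K_u+N^u)$ and $p_v=K_v^2/(K_v+N^v)$. The diagonal entries of $M$ are $z-x-p_u$ and $z+y+k-p_v$. Hence
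\begin{equation}\label{eq:Fexact}
F=z\,(T+z+k-p_u-p_v)+(x+p_u)(p_v-k)-y\,p_u .
\end{equation}
With constants $A>0$ and $\rho\ge1$, and a small $\eps>0$, we scale
\begin{equation}\label{eq:scaling}
D_v=\frac{A^2}{\eps^3},\quad D_u=\rho D_v,\quad d=\delta D_v,\quad k=\frac{\eps\nu T}{x},\quad
\lambda=\eps\Lambda,\quad D_vs=\eps S .
\end{equation}
Then $z=\eps(\Lambda+\delta S)$, $N^v=A\eps^{-1}\sqrt{\Lambda+S}$ and $N^u=A\eps^{-1}\sqrt{\rho(\Lambda+\rho S)}$. Near each $(\Lambda,S)\in Q\setminus\{0\}$, the function $F/(\eps T)$ extends analytically to $\eps=0$, where it equals
\[
E(\Lambda,S)=\Lambda+\delta S-\nu+\frac{xK_*^2}{AT}\Big(\frac1{\sqrt{\Lambda+S}}-\frac{\beta}{\sqrt{\rho(\Lambda+\rho S)}}\Big).
\]
Put $\kappa=23/20$ and
\[
E^0(\Lambda,S)=\Lambda+\delta S-\nu+\sqrt2\,(\Lambda+S)^{-1/2}.
\]
We use two choices of $(\rho,A)$, one for each part of Theorem \ref{thm:main}:
\begin{align}
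\text{(a)}\quad&\rho=(\kappa/\beta)^2,&&A=\frac{xK_*^2}{\sqrt2\,T},&&E=E^0-\frac{\sqrt2\,\kappa}{\rho}(\Lambda+\rho S)^{-1/2};\label{eq:casea}\\
\text{(b)}\quad&\rho=1,&&A=\frac{(1-\beta)xK_*^2}{\sqrt2\,T},&&E=E^0 .\label{eq:caseb}
\end{align}
In case (a), $\rho$ can be made as large as we wish by decreasing $K_u$. The next lemma shows that the limit $\eps\to0$ misses no unstable root.

\begin{lemma}\label{lem:confine}
Fix $K_u$ satisfying \eqref{eq:small}. For $0\le\nu\le2$, $1/12\le\delta\le1/8$ and small $\eps$, the zeros of $F$ in $Q$ have $(\Lambda,S)$ in a fixed compact subset of $Q\setminus\{0\}$.
\end{lemma}

\begin{proof}
On $Q$ we have $\re N^u,\re N^v\ge0$ and $|N^u|\ge|N^v|$. In particular $|p_u|\le K_u$ and $|p_v|\le K_v$. Consider a sequence of zeros with $\eps\to0$.

Suppose that $|\Lambda|+S\to\infty$. Then $p_u,p_v=o(\eps)$. Since $\re z\ge0$, the factor multiplying $z$ in \eqref{eq:Fexact} eventually has modulus at least $T/2$. Thus $z=O(\eps)$, a contradiction.

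Suppose instead that $|\Lambda|+S\to0$. Then $z,k=O(\eps)$ and $|p_v|/\eps\to\infty$. Dividing \eqref{eq:Fexact} by $p_v$ gives $x+p_u-yp_u/p_v\to0$. However,
\[
|p_u|\le\frac{\sqrt2\,K_u^2}{K_u+|N^u|}\le\frac{\sqrt2\,K_uK_v}{K_v+|N^v|}\le\sqrt2\,\frac{K_u}{K_v}|p_v| .
\]
As $K_v\to K_*$, this contradicts the last inequality in \eqref{eq:small}.
\end{proof}

\subsection{The limiting dispersion relation}

\begin{lemma}\label{lem:limit}
In case (b), and in case (a) with $\rho$ large, there are $\nu\in(0,2)$ and $\delta\in(1/12,1/8)$ such that the only zeros of $E$ in $Q\setminus\{0\}$ are simple zeros $(\pm i\hat\omega,0)$, with $\hat\omega>0$. Let $\Lambda(S)$ be the root near $i\hat\omega$, and put $\Theta=E_\Lambda(i\hat\omega,0)\,E(2i\hat\omega,0)$. Then $\re\Theta<0$, and at $S=0$ we have $\re\Lambda_\nu>0$ and
\[
\text{\rm(a)}\ \ \re\Lambda_S=0,\quad\re\Lambda_{SS}<0,\quad\re\Lambda_{S\delta}<0;\qquad\qquad
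\text{\rm(b)}\ \ \re\Lambda_S<0,\quad\re(\Lambda_S\Theta)>0 .
\]
\end{lemma}

\begin{proof}
\emph{Case (b).} Take $\nu=1$ and $\delta=1/10$, and write $\sqrt{\Lambda+S}=\zeta=\zeta_1+i\zeta_2$. On $Q\setminus\{0\}$ we have $\zeta_1>0$ and $|\zeta_2|\le\zeta_1$. If $\zeta_2=0$, the inequality of arithmetic and geometric means gives
\[
E^0\ge\delta\zeta^2+\sqrt2/\zeta-1\ge(27/20)^{1/3}-1>0 .
\]
If $\zeta_2\ne0$, the imaginary part of $E^0=0$ gives $\zeta_1|\zeta|^2=1/\sqrt2$, and so $\zeta_1\ge1/\sqrt2$. The real part then reads $\re\Lambda+\delta S=1-2\zeta_1^2\le0$. Hence the zeros are exactly $(\pm i,0)$.

At $(i,0)$ we have $E^0_\Lambda=(3+i)/2$ and $E^0_S=\delta+(1+i)/2$. Also $E^0(2i,0)=2i-1+(1-i)/\sqrt2$. Therefore
\begin{equation}\label{eq:constants}
\Lambda_\nu=\frac{3-i}5,\qquad
\Lambda_S=-\frac{2+3\delta+i(1-\delta)}5,\qquad
\Theta=\frac{-(5-2\sqrt2)+i(5-\sqrt2)}2 .
\end{equation}
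Finally, $10\re(\Lambda_S\Theta)=(2+3\delta)(5-2\sqrt2)+(1-\delta)(5-\sqrt2)>0$.

\emph{Case (a).} On $Q\setminus\{0\}$ we have $|E-E^0|\le\sqrt2\,\kappa\rho^{-1}|\Lambda+S|^{-1/2}$. As $\rho\to\infty$ and $(\nu,\delta)\to(1,1/10)$, the zeros of $E$ thus stay in a compact subset of $Q\setminus\{0\}$. By case (b) they tend to $(\pm i,0)$. By Rouch\'e's theorem, in a neighborhood of $(i,0)$ independent of $\rho$ there is exactly one root $\Lambda(S)$ for each $S\ge0$, and it is simple.

At $S=0$ the function $E$ is independent of $\delta$ and affine in $1/\rho$. The implicit function theorem gives $\nu=\nu_\rho\to1$ with $\re\Lambda(0)=0$. The quantities $\Lambda_\nu$ and $\Theta$ tend to their values in \eqref{eq:constants}. Implicit differentiation gives
\[
\Lambda_S=-\frac{1}{E_\Lambda}\Big[\delta-\frac1{\sqrt2}(\Lambda+S)^{-3/2}+\frac\kappa{\sqrt2}(\Lambda+\rho S)^{-3/2}\Big].
\]
So, as $\rho\to\infty$, $S\to0$ and $\delta\to1/10$, we have uniformly in $\rho S\ge0$
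\begin{equation}\label{eq:Gam}
\re\Lambda_S=\Gamma(\rho S)+o(1),\qquad\rho^{-1}\re\Lambda_{SS}=\Gamma'(\rho S)+o(1),
\end{equation}
where, with $\vartheta=\arg(i+\tau)\in(0,\pi/2]$,
\[
\Gamma(\tau)=-\frac{23}{50}-\frac{\kappa}{5\sqrt2}\re\frac{3-i}{(i+\tau)^{3/2}}
=-\frac{23}{50}-\frac\kappa{\sqrt5}(\sin\vartheta)^{3/2}\cos\Big(\frac{3\vartheta}2+\arctan\frac13\Big).
\]
We find $\Gamma(0)=-23/50+2\kappa/5=0$ and $\Gamma'(0)=-3\kappa/10$. The argument of the cosine lies in $(0,\pi)$, so $\Gamma$ attains its maximum only at $\vartheta=\pi/2$, that is, at $\tau=0$. Also $\Gamma(\infty)=-23/50$. Hence for some $\tau_0,c>0$ we have $\Gamma'\le-c$ on $[0,\tau_0]$ and $\Gamma\le-c$ on $[\tau_0,\infty)$.

The quantity $\re\Lambda_S(0)$ is affine in $\delta$, with slope $-\re\Lambda_\nu\to-3/5$. It therefore vanishes at some $\delta=\delta_\rho\to1/10$. By \eqref{eq:Gam}, there is $S_0>0$ such that for all large $\rho$ we have $\re\Lambda_{SS}<0$ on $[0,\tau_0/\rho]$ and $\re\Lambda_S<0$ on $[\tau_0/\rho,S_0]$. Thus $\re\Lambda(S)<0$ for $0<S\le S_0$, and there are no further zeros in $Q\setminus\{0\}$.
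\end{proof}

\subsection{The cubic coefficient}

\begin{lemma}\label{lem:flat}\textbf{(Supercritical instabilities of a flat boundary).}
There are two critical parameter sets, both satisfying $d<D_v/8$, $\re\lambda_K>0$ and $\re\gamma<0$, such that respectively
\begin{itemize}
\item[(a)] $D_u>D_v$, $\ \re\lambda_s=0$, $\ \re\lambda_{ss}<0$ and $\re\lambda_{sd}<0$;
\item[(b)] $D_u=D_v$, $\ \re\lambda_s<0$ and $\re(\lambda_s\bar\gamma)>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $K_u$ so small that \eqref{eq:small} and Lemma \ref{lem:limit} hold, and let $\eps\to0$. The simple root of $F/(\eps T)$ near $i\hat\omega$ is analytic in $(S,\nu,\delta,\eps)$. By the implicit function theorem we adjust $\nu$ to keep $\re\Lambda(0)=0$. In case (a) we then adjust $\delta$ to keep $\re\Lambda_S(0)=0$, which does not affect $\Lambda(0)$.

The strict inequalities of Lemma \ref{lem:limit} persist. They give $\re\Lambda(S)<0$ on an interval $0<S\le S_1$ independent of $\eps$. Lemma \ref{lem:confine} and locally uniform convergence exclude all other zeros in $Q$, so the parameters are critical. By \eqref{eq:scaling}, $\lambda_K,\lambda_s,\lambda_{ss},\lambda_{sd}$ are positive multiples of $\Lambda_\nu,\Lambda_S,\Lambda_{SS},\Lambda_{S\delta}$.

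It remains to evaluate $\gamma$. Both $M(i\omega,0)$ and $M(2i\omega,0)$ tend to
\[
M_*=\begin{pmatrix}-x&-f_v\\-g_u&y\end{pmatrix},\qquad
\operatorname{adj}M_*=\phi_x\psi_x^T,\qquad\psi_x=(-g_u/x,\,1)^T .
\]
Since $M^{-1}=\operatorname{adj}M/F$, it follows that
\[
\phi\to\phi_x,\qquad\psi\to\frac{\psi_x}{TE_\Lambda(i\hat\omega,0)},\qquad
\eps M(2i\omega,0)^{-1}\to\frac{\phi_x\psi_x^T}{TE(2i\hat\omega,0)} .
\]
The first and last terms of \eqref{eq:gamma} stay bounded, and $\psi_x^T\BB(\phi_x,\phi_x)=-q(x)/(2x)$. Hence
\begin{equation}\label{eq:universal}
\lim_{\eps\to0}\eps\gamma=\frac{q(x)^2}{2x^2T^2}\cdot\frac1\Theta .
\end{equation}
The kinetics enter only through a positive factor. The remaining assertions follow from $\re\Theta<0$ and, in case (b), from $\re(\Lambda_S\Theta)>0$.
\end{proof}

\section{Rotating waves on a large disk}\label{sec:disk}

In this section we fix one of the parameter sets of Lemma \ref{lem:flat} and let $R\to\infty$. We allow $(K_v,d)$ to vary with $R$ and tend to its critical value. Positive constants $c,C$ are independent of $R$ and of the Fourier mode, and we write $s_m=m^2/R^2$.

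\subsection{The spectrum}

\begin{lemma}\label{lem:disk}
\begin{itemize}
\item[(i)] $M_m(\lambda)=M(\lambda,s_m)+O(R^{-1})$, uniformly for $m\in\Z$ and $\lambda$ in the closed sector $|\arg\lambda|\le3\pi/4$. For large $R$, the matrix $M_m(\lambda)^{-1}$ is uniformly bounded when $(\lambda,s_m)\in Q$ lies outside any fixed neighborhood of $(\pm i\omega,0)$.
\item[(ii)] There are $r_0,s_0>0$ such that, for large $R$ and $s_m\le s_0$, the function $F_m$ has exactly one zero $\lambda_m$ in $|\lambda-i\omega|\le r_0$. It is simple, and
\begin{equation}\label{eq:lm}
\lambda_m=\hat\lambda(s_m;K_v,d,R^{-1})+O(R^{-5}),
\end{equation}
where $\hat\lambda$ is analytic and $\hat\lambda(s;K_v,d,0)=\lambda(s;K_v,d)$. The $G_m$ in \eqref{eq:pole} are uniformly bounded on this disk. If also $s_m\to0$, then $(\phi_m,\psi_m,\partial_{K_v}\lambda_m)\to(\phi,\psi,\lambda_K)$.
\end{itemize}
\end{lemma}

\begin{proof}
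Apply Lemma \ref{lem:debye} to either species with $z=R^2\lambda/D$, so that $H=RN/D$ with $N=N(\lambda,s_m)$. Its last assertion gives $|N_m-N|\le C/R$, and hence the estimate in (i). The matrix $M$ differs from $(\lambda+ds)I$ by a bounded term, and it is continuous and invertible on $Q\setminus\{(\pm i\omega,0)\}$ at the critical parameters. This gives the bound on the inverse.

Near $(i\omega,0)$, the same lemma with $L=4$ gives
\[
N_m=\sum_{j=0}^4c_j(D\lambda/N^2)\,N^{1-j}(D/R)^j+O(R^{-5}).
\]
Replacing $N_m$ by this sum turns $F_m$ into a function analytic in $(\lambda,s,K_v,d,R^{-1})$ that equals $F$ at $R^{-1}=0$. Let $\hat\lambda$ be its root near $i\omega$. Rouch\'e's theorem gives \eqref{eq:lm}, and Cauchy's formula on $|\lambda-i\omega|=r_0$ gives the other statements.
\end{proof}

\subsection{A primary bifurcation with any number of arms}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
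Take the parameters of Lemma \ref{lem:flat}(a) and fix $n\ge1$. Consider the equations
\[
\re\hat\lambda(s_n;K_v,d,R^{-1})=0,\qquad\re\hat\lambda_s(s_n;K_v,d,R^{-1})=0 .
\]
They hold at $R^{-1}=0$. There the Jacobian with respect to $(K_v,d)$ is triangular, with nonzero diagonal entries $\re\lambda_K$ and $\re\lambda_{sd}$. So they can be solved for all large $R$.

After decreasing $s_0$, we have $\re\hat\lambda_{ss}\le-2c$ on $[0,s_0]$. Then \eqref{eq:lm} gives $\re\lambda_n=O(R^{-5})$ and
\[
\re\lambda_m\le-c\,(m^2-n^2)^2R^{-4}+CR^{-5}\qquad(s_m\le s_0).
\]
Since $\re\lambda_K>0$, a further change of $K_v$ by $O(R^{-5})$ makes $\re\lambda_n=0$. This defines $K_{v0}$, and it preserves the last inequality with a larger $C$. Together with Lemma \ref{lem:disk}(i), this shows that for large $R$ the modes $\pm n$ are the only critical ones and no mode is unstable. Thus Lemma \ref{lem:cm} applies, with the wave list.

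In \eqref{eq:gjl}, the matrices $M_0(0)$ and $M_{2n}(0)$ both tend to $-J$, while $M_0(2\lambda_n)$ and $M_{2n}(2\lambda_n)$ both tend to $M(2i\omega,0)$. Hence $\gamma_{11}\to\gamma$ and $\gamma_{12}\to2\gamma$. As $\re\gamma<0$ and $\re\lambda_K>0$, condition \eqref{eq:O2} holds for large $R$.
\end{proof}

\subsection{Coexistence for equal diffusivities}

The spectral gap closes as $R\to\infty$, so Lemma \ref{lem:cm} is not uniform enough for part (b). We use instead a Lyapunov-Schmidt reduction for both existence and stability, in the spirit of Mielke's treatment of sideband instabilities \cite{Mielke}.

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Take the parameters of Lemma \ref{lem:flat}(b) and keep $d$ fixed. Let $K_v^R$ be the value of $K_v$ at which $\hat\lambda(0)=i\omega_R$ is purely imaginary. Put $K_v=K_v^R+\mu R^{-2}$, where the constant $\mu>0$ will be chosen large, independently of $R$. By \eqref{eq:lm}, after decreasing $s_0$,
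\begin{align}
\lambda_m&=i\omega_R+R^{-2}\big(\mu\lambda_K+m^2\lambda_s+o(1)\big)&&\text{for fixed }m,\label{eq:lm1}\\
\re\lambda_m&\le R^{-2}(C-cm^2)&&\text{for }s_m\le s_0.\label{eq:lm2}
\end{align}
Here $C$ may depend on $\mu$. Fix $n$ with $|n|\le n_*$, and write $\xi=n\theta+\varpi t$ with $\varpi$ near $\omega$.

\emph{Step 1: the linear problem.} For a surface field $e^{\lambda t+il\theta}\sum_j\mathsf v_je^{ij\xi}$ with forcing $e^{\lambda t+il\theta}\sum_jb_je^{ij\xi}$, elimination of the bulk gives
\begin{equation}\label{eq:lin}
M_{l+jn}(\lambda+ij\varpi)\,\mathsf v_j=b_j,\qquad j\in\Z .
\end{equation}
Let $\lambda$ and $l/R$ be small, with $\re\lambda\ge0$. Only the matrices with $j=\pm1$ are then nearly singular. Let $\GG$ be the Fourier multiplier given by the inverse matrices for $j\ne\pm1$, and by their regular parts, as in \eqref{eq:pole}, for $j=\pm1$. By Lemma \ref{lem:disk}, $\GG$ is bounded on $L^2$ and on $H^1$ of the circle, uniformly in $R$.

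Put $e_+=\phi_{n+l}e^{i\xi}$ and $e_-=\bar\phi_{n-l}e^{-i\xi}$. By \eqref{eq:pole}, the system \eqref{eq:lin} holds if and only if there are scalars $c_\pm$ with
\begin{gather}
\mathsf v=c_+e_++c_-e_-+\GG b,\label{eq:LS1}\\
(\lambda+i\varpi-\lambda_{n+l})\,c_+=\psi_{n+l}^Tb_1,\qquad
(\lambda-i\varpi-\bar\lambda_{n-l})\,c_-=\bar\psi_{n-l}^Tb_{-1}.\label{eq:LS2}
\end{gather}
This remains true at the poles, where $M_mG_m+(\partial_\lambda M_m)\phi_m\psi_m^T=I$.

\emph{Step 2: existence.} The surface profile $w(\xi)$ of an $n$-wave solves \eqref{eq:lin} with $\lambda=l=0$ and $b=\NN(w)$. Take $c_\pm=\eta>0$ small. By the contraction principle in $H^1$, equation \eqref{eq:LS1} has a unique small real solution, which is continuous in $(\eta,\varpi)$. Uniformly in $R$,
\[
w=\eta w^{(1)}+\eta^2w^{(2)}+O(\eta^3),\qquad
w^{(1)}=\phi_ne^{i\xi}+\bar\phi_ne^{-i\xi},\qquad w^{(2)}=\GG\BB(w^{(1)},w^{(1)}).
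\]
The two equations \eqref{eq:LS2} are conjugate. By \eqref{eq:gamma} and Lemma \ref{lem:disk}, they reduce to $i\varpi-\lambda_n=\eta^2(\gamma+o(1))$ as $\eta\to0$, $\varpi\to\omega$ and $R\to\infty$. With $\eta=\alpha/R$ and $\varpi=\omega_R+\varpi'/R^2$, this becomes
\begin{equation}\label{eq:exist}
i\varpi'-\mu\lambda_K-n^2\lambda_s-\gamma\alpha^2=o(1),
\end{equation}
locally uniformly in $(\alpha,\varpi')$. For large $\mu$ the left side has a nondegenerate zero, at which
\[
\alpha^2=\alpha_n^2=\frac{\re(\mu\lambda_K+n^2\lambda_s)}{-\re\gamma}>0 .
\]
By Brouwer degree, for large $R$ there is an exact solution, which converges to this zero. Solving the linear bulk problems with these periodic data gives an $n$-wave.

\emph{Step 3: reduction of the Floquet problem.} Write a multiplier as $e^{2\pi\lambda/\varpi}$ with $|\im\lambda|\le\varpi/2$. Expand the periodic factor of its Floquet solution in the functions $e^{i(m\theta+j\varpi t)}$. The coefficients of the linearized system depend on $(\theta,t)$ only through $\xi$, so different values of $l=m-jn$ decouple. A multiplier with $\re\lambda\ge0$ therefore gives, for some $l\in\Z$, a nonzero solution of \eqref{eq:lin} with $b=\VV\mathsf v$, where
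\[
\VV=D\NN(w)=2\eta\BB(w^{(1)},\cdot)+\eta^2\big[2\BB(w^{(2)},\cdot)+3\CC(w^{(1)},w^{(1)},\cdot)\big]+O(\eta^3).
\]

Consider such solutions along a sequence $R\to\infty$. Since $\|\VV\|=O(R^{-1})$, the inverse matrices in \eqref{eq:lin} cannot stay uniformly bounded. Lemma \ref{lem:disk}(i) then forces $\lambda\to0$ and $l/R\to0$, so Step 1 applies. It gives $\mathsf v=(I-\GG\VV)^{-1}(c_+e_++c_-e_-)$ with $(c_+,c_-)\ne0$. The leading term of $\VV$ shifts $j$ by $\pm1$, so $b_{\pm1}$ has no term of order $\eta$. Thus \eqref{eq:LS2} takes the form
\begin{equation}\label{eq:two}
\Big[\diag\big(\lambda+i\varpi-\lambda_{n+l},\ \lambda-i\varpi-\bar\lambda_{n-l}\big)-\eta^2\mathcal E\Big]\binom{c_+}{c_-}=0,
\end{equation}
with $\mathcal E$ uniformly bounded. One of the two entries of the diagonal matrix must be $O(R^{-2})$. Taking its real part and using \eqref{eq:lm2} shows that $l$ is bounded. By \eqref{eq:lm1}, $z=R^2\lambda$ is bounded too.

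For bounded $l$ and $z$, the entries of $\GG$ with $j=0$ and $j=\pm2$ tend to $-J^{-1}$ and $M(\pm2i\omega,0)^{-1}$. Collecting the terms of order $\eta^2$ in $\VV+\VV\GG\VV$ gives
\[
\mathcal E\to\begin{pmatrix}2\gamma&\gamma\\\bar\gamma&2\bar\gamma\end{pmatrix}.
\]
Put $p=-\lambda_s$ and $\chi=-\gamma\alpha_n^2$, both of which have positive real part. By \eqref{eq:lm1} and \eqref{eq:exist}, the determinant in \eqref{eq:two}, multiplied by $R^4$, converges locally uniformly to
\begin{equation}\label{eq:eckhaus}
\big(z+p(l^2+2nl)+\chi\big)\big(z+\bar p(l^2-2nl)+\bar\chi\big)-|\chi|^2 .
\end{equation}
This is the classical sideband polynomial of the complex Ginzburg-Landau equation \cite{SD}.

\emph{Step 4: the modes $l\ne0$.} Let $X=pl^2+\chi$, $k=2nl\re p$ and $z'=z+2inl\im p$. Then \eqref{eq:eckhaus} equals
\[
z'^2+2(\re X)z'+|X|^2-|\chi|^2-k^2-2ik\im X .
\]
Since $\re X>0$, both roots have negative real part exactly when $(\re X)^2(|X|^2-|\chi|^2-k^2)>k^2(\im X)^2$. This is equivalent to
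\begin{equation}\label{eq:criterion}
|p|^2l^2+2\alpha_n^2\re(\lambda_s\bar\gamma)>4n^2(\re p)^2\frac{|X|^2}{(\re X)^2}.
\end{equation}
Now $|X|/\re X\le\max\{|p|/\re p,\ |\gamma|/|\re\gamma|\}$, so the right side is bounded independently of $l$ and $\mu$. Also $\re(\lambda_s\bar\gamma)>0$, and $\alpha_n\to\infty$ as $\mu\to\infty$. We fix $\mu$ so that \eqref{eq:criterion} holds for all $|n|\le n_*$ and all $l\neq0$. For large $R$, no $l\ne0$ then contributes a multiplier of modulus at least $1$.

\emph{Step 5: the mode $l=0$.} Here \eqref{eq:eckhaus} equals $z(z+2\re\chi)$, so only $z\to0$ is possible. The reduction extends analytically, with the same limit, to a fixed small disk about $z=0$. For $j\ne0$ this follows from the sector estimate in Lemma \ref{lem:disk}(i). For $j=0$ it follows from $N_0=(D/R)h_0(z/D)=O(R^{-1})$.

By Hurwitz's theorem, the determinant in \eqref{eq:two} has exactly one zero near $z=0$, and it is simple. This zero is $z=0$ itself, because the time derivative of the wave solves the linearized system. The multiplier $1$ is therefore geometrically simple.

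A generalized eigenvector would give a solution $tW_0+W_1$ of the linearized system, with $W_0,W_1$ periodic. Projecting onto $l=0$, the function $e^{\lambda t}(W_0+\lambda W_1)$ would solve that system up to $O(\lambda^2)$. Then \eqref{eq:two} would hold up to $O(\lambda^2)$, with $c_\pm(\lambda)$ analytic and not both zero at $\lambda=0$. This would make the zero of the determinant at least double. Hence $1$ is algebraically simple, all other multipliers lie inside the unit circle, and the wave is stable.

There are finitely many $n$, so one large $R$ serves for all of them.
\end{proof}

It remains to prove the persistence asserted in Theorem \ref{thm:main}. Fix $R$ as above and perturb all transport parameters. The base state continues because $M_0(0)=-J$ is invertible. In (a), the eigenvalue crosses the imaginary axis transversally, the rest of the spectrum is separated from the axis, and the inequalities \eqref{eq:O2} are strict. In (b), the degree in Step 2 is locally constant, and the perturbed solutions lie close to unperturbed ones, to all of which Steps 3--5 apply. Stability then follows from the norm continuity of monodromy operators noted in \S\ref{subsec:prelim}.

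\section{Discussion}\label{sec:discussion}

We have shown that passive bulk diffusion can turn a stable activator-inhibitor equilibrium into stable rotating waves, under the single nondegeneracy condition (H2). Two effects are responsible. The inhibitor returns from the bulk with a square-root memory, which creates a slow oscillation whose second harmonic always saturates the growth; this is \eqref{eq:universal}. A weakly coupled activator that diffuses rapidly in the bulk then favors a nonzero wavenumber; this is the extra term in \eqref{eq:casea}.

The ratios of adsorption to desorption play no role in Theorem \ref{thm:main}. Suppose that the exchange terms are $K_u(u-\alpha_uU)$ and $K_v(v-\alpha_vV)$, with any prescribed $\alpha_u,\alpha_v>0$, as in \cite[\S5]{PNW}. Weighting the bulk integrals by $\alpha_u,\alpha_v$ restores the symmetry of \eqref{eq:form}, and $N^u,N^v$ are replaced by $N^u/\alpha_u,N^v/\alpha_v$. The proof then applies after three changes. We multiply $\beta$ by $\alpha_u/\alpha_v$, we multiply $A$ by $\alpha_v$, and we multiply the constant $\sqrt2$ in \eqref{eq:small} and Lemma \ref{lem:confine} by $\max\{1,\alpha_u/\alpha_v\}$.

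Our waves have small amplitude, and the construction uses large diffusivities and a large disk, without explicit bounds on either. It does not cover the particular large-amplitude waves simulated in \cite{PNW} at $R=1$. It would be of interest to continue the branches globally, and to decide for which kinetics stable standing waves can bifurcate. For the latter, the limit $\gamma_{12}/\gamma_{11}\to2$ found above shows that a different regime is needed.

\appendix
\section{A uniform expansion of the Bessel quotient}\label{app:bessel}

The following is a version of the classical Debye expansion (see \cite{Olver}). We include a proof, since we need uniformity in both the order and the argument.

\begin{lemma}\label{lem:debye}
There are polynomials $c_0=1,c_1,c_2,\dots$ with the following property. For each $L\ge0$, and with $H=\sqrt{m^2+z}$,
\[
h_m(z)=\sum_{j=0}^Lc_j(z/H^2)\,H^{1-j}+O(|H|^{-L})\qquad\text{as }|H|\to\infty,
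\]
uniformly for $m\in\Z$ and $|\arg z|\le3\pi/4$. Moreover, $|h_m(z)-H|\le C$ for all such $m$ and $z$.
\end{lemma}

\begin{proof}
In this sector $|H|^2$ is comparable to $m^2+|z|$. For $1/2\le r\le1$ put $H_r=\sqrt{m^2+zr^2}$ and $\zeta=zr^2/H_r^2$. Then $\zeta$ is bounded, $\re H_r\ge c|H|$, and
\[
r\partial_rH_r=\zeta H_r,\qquad r\partial_r\zeta=2\zeta(1-\zeta).
\]
Define the polynomials recursively by
\[
2c_k=-\sum_{0<j<k}c_jc_{k-j}-(2-k)\zeta c_{k-1}-2\zeta(1-\zeta)c_{k-1}' .
\]
The function $\tilde h(r)=\sum_{j\le L}c_j(\zeta)H_r^{1-j}$ then satisfies $r\tilde h'+\tilde h^2-H_r^2=O(|H|^{1-L})$.

Let $\tilde Y$ be $\exp\big(-\int_r^1\tilde h(r')\,dr'/r'\big)$ multiplied by a smooth cutoff that vanishes for $r\le1/2$ and equals $1$ for $r\ge3/4$. For large $|H|$ the exponential is bounded by $e^{-c|H|(1-r)}$. Hence the residual $e=r^{-1}(r\tilde Y')'-(m^2/r^2+z)\tilde Y$ has norm $O(|H|^{1/2-L})$ in $L^2(r\,dr)$.

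Green's identity gives $\tilde h(1)-h_m(z)=\int_0^1eY\,r\,dr$. By \eqref{eq:energy} and the sector condition, $|H|^2\|Y\|^2\le C|h_m(z)|$. Therefore
\[
|h_m(z)-\tilde h(1)|\le C|H|^{-L-1/2}|h_m(z)|^{1/2}.
\]
This first shows that $h_m(z)=O(|H|)$, and then gives the expansion. The last assertion is the case $L=0$ when $|H|$ is large. When $|H|$ is bounded, so are $m$ and $z$, and $h_m$ has no poles in the closed sector.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AS} A. Anma and K. Sakamoto, Turing type mechanisms for linear diffusion systems under nondiagonal Robin boundary conditions, \emph{SIAM J. Math. Anal.} 45 (2013), 3611--3628.

\bibitem{CZN} Y. Chen, X. Zeng and B. Niu, Equivariant Hopf bifurcation in a class of partial functional differential equations on a circular domain, arXiv:2305.05979.

\bibitem{GSS} M. Golubitsky, I. Stewart and D. G. Schaeffer, \emph{Singularities and Groups in Bifurcation Theory, Vol. II}, Springer, 1988.

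\bibitem{GGS} A. Gomez-Marin, J. Garcia-Ojalvo and J. M. Sancho, Self-sustained spatiotemporal oscillations induced by membrane-bulk coupling, \emph{Phys. Rev. Lett.} 98 (2007), 168303.

\bibitem{GLNW} J. Gou, Y. X. Li, W. Nagata and M. J. Ward, Synchronized oscillatory dynamics for a 1-D model of membrane kinetics coupled by linear bulk diffusion, \emph{SIAM J. Appl. Dyn. Syst.} 14 (2015), 2096--2137.

\bibitem{HI} M. Haragus and G. Iooss, \emph{Local Bifurcations, Center Manifolds, and Normal Forms in Infinite-Dimensional Dynamical Systems}, Springer, 2011.

\bibitem{Henry} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Mathematics 840, Springer, 1981.

\bibitem{LR} H. Levine and W.-J. Rappel, Membrane-bound Turing patterns, \emph{Phys. Rev. E} 72 (2005), 061912.

\bibitem{Mielke} A. Mielke, Instability and stability of rolls in the Swift-Hohenberg equation, \emph{Comm. Math. Phys.} 189 (1997), 829--853.

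\bibitem{Olver} F. W. J. Olver, \emph{Asymptotics and Special Functions}, Academic Press, 1974.

\bibitem{PNW} F. Paquin-Lefebvre, W. Nagata and M. J. Ward, Pattern formation and oscillatory dynamics in a two-dimensional coupled bulk-surface reaction-diffusion system, \emph{SIAM J. Appl. Dyn. Syst.} 18 (2019), 1334--1390; arXiv:1810.00251.

\bibitem{PXDLJ} F. Paquin-Lefebvre, B. Xu, K. L. DiPietro, A. E. Lindsay and A. Jilkine, Pattern formation in a coupled membrane-bulk reaction-diffusion model for intracellular polarization and oscillations, \emph{J. Theoret. Biol.} 497 (2020), 110242.

\bibitem{RR} A. R\"atz and M. R\"oger, Symmetry breaking in a bulk-surface reaction-diffusion model for signalling networks, \emph{Nonlinearity} 27 (2014), 1805--1827.

\bibitem{SD} J. T. Stuart and R. C. DiPrima, The Eckhaus and Benjamin-Feir resonance mechanisms, \emph{Proc. Roy. Soc. London A} 362 (1978), 27--41.

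\bibitem{VC} E. Villar-Sep\'ulveda and A. R. Champneys, Amplitude equations for wave bifurcations in reaction-diffusion systems, arXiv:2609.28037.

\bibitem{VCCM} E. Villar-Sep\'ulveda, A. R. Champneys, D. Cusseddu and A. Madzvamuse, Pattern formation of bulk-surface reaction-diffusion systems in a ball, arXiv:2409.06826.

\end{thebibliography}

\end{document}
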